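\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tP}{\tilde\Psi}

\begin{document}

\title{The critical flux for impinging jets under gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady plane jet of an ideal fluid which leaves a nozzle at height $H$, falls under gravity and strikes a horizontal wall. Cheng, Du and Xin constructed a smoothly detaching jet when the flux satisfies $Q>2\sqrt{gH^3}$. We treat every $Q>0$. A flow always exists, and each nozzle has a critical flux $Q_*$. For $Q>Q_*$ the flow is unique and detaches smoothly. For $Q\le Q_*$ both endpoints of the nozzle are stagnation points, and no smoothly detaching jet exists. We prove that $Q_*<\sqrt{gH^3}$, with optimal constant, and that $Q_*=0$ exactly when one wall meets the orifice at an angle of at least $2\pi/3$.
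\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The impact of a jet on a wall is a classical model of free streamline theory \cite{BZ}. For weightless fluids its existence theory rests on the variational method of Alt, Caffarelli and Friedman \cite{AC,ACF1,F}; see \cite{CDW1,CDW2}. Under gravity the speed varies along the free surface and may vanish there. Jets falling without a wall were studied in \cite{ACF2}.

Cheng, Du and Xin \cite{CDX} proved that a smoothly detaching impinging jet under gravity exists for an asymmetric nozzle, provided that $Q>2\sqrt{gH^3}$. To our knowledge this is the best existence result available. It leaves open for which fluxes the jet exists, and whether it is unique. The computations of Christodoulides and Dias \cite{ChD} for a vertical pipe suggest that some restriction is needed, since the detachment is tangential only for part of the range of Froude numbers.

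Uniqueness is delicate even without gravity, because solutions with different Bernoulli constants are not ordered. For the weightless asymmetric jet without a wall, Cheng, Du and Wang \cite{CDW3} proved uniqueness when the speed on the free boundary is given. Cheng and Gu \cite{CG} have very recently removed this assumption.

In this paper we answer both questions for the impinging jet under gravity, with the same class of nozzles as in \cite{CDX}.

\subsection{Statement of the physical problem}

The ground is $N=\{y=0\}$. Let $0<H<H_1<H_2$. The nozzle walls are $N_i=\{x=g_i(y),\ H\le y<H_i\}$, where
\[
g_i\in C^{2,\alpha}_{loc}[H,H_i),\quad g_1<g_2,\quad g_i(H)=(-1)^i,\quad \lim_{y\uparrow H_i}g_i(y)=-\infty .
\]
Their endpoints are $A_1=(-1,H)$ and $A_2=(1,H)$. Gravity $g>0$ acts downwards. A steady irrotational solution of the incompressible Euler equations is given by a harmonic stream function $\psi$ and a Bernoulli constant $\ld$ through
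\[
(u,v)=(\psi_y,-\psi_x),\qquad p=p_{atm}+\ld-gy-\tfrac12|\nabla\psi|^2 ,
\]
where the atmospheric pressure $p_{atm}$ is arbitrary.

\begin{definition}\label{def}
A \emph{flow} with flux $Q>0$ is a quadruple $(\psi,\ld,\Gamma_1,\Gamma_2)$ with the following properties.

\textbf{Property 1.} $\Gamma_i=\{x=k_i(y),\ h_i<y<H\}$, where $0<h_i<H$, the functions $k_i$ are analytic, $k_1<k_2$, and $k_i(y)\to(-1)^i\infty$ as $y\downarrow h_i$.

\textbf{Property 2} (continuous fit). $k_i(H-0)=(-1)^i$.

\textbf{Property 3.} $\psi$ is bounded and harmonic in the domain $\Om_0$ enclosed by $N$, $N_i$ and $\Gamma_i$. It is continuous in $\overline{\Om}_0$ and $C^1$ in $\overline{\Om}_0\setminus\{A_1,A_2\}$. Moreover $\psi=0$ on $N$ and $\psi=(-1)^iQ_i$ on $N_i\cup\Gamma_i$, where $Q_1,Q_2>0$ and $Q_1+Q_2=Q$.

\textbf{Property 4.} $p=p_{atm}$ on $\Gamma_1\cup\Gamma_2$, that is, $|\nabla\psi|^2=\Ld(y):=2\ld-2gy$ there.

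A flow is a \emph{solution of the impinging jet problem} if it also satisfies the \emph{smooth fit} conditions $k_i'(H-0)=g_i'(H)$, $i=1,2$.
\end{definition}

These solutions are those of \cite{CDX}, written in terms of the stream function. The numbers $\ld,Q_i,h_i$ are unknown. Property 4 forces $\ld\ge gH$.

\subsection{Main results}

\begin{theorem}\label{t1}
For every nozzle there is a number $Q_*\ge0$ with the following properties.

(1) For every $Q>0$ there exists a flow with flux $Q$.

(2) If $Q>Q_*$, this flow is unique and is a solution of the impinging jet problem. The map $Q\mapsto\ld$ is an increasing homeomorphism of $(Q_*,\infty)$ onto $(gH,\infty)$.

(3) If $Q\le Q_*$, every flow with flux $Q$ has $\ld=gH$. Its velocity vanishes at $A_1$ and $A_2$, and the smooth fit fails at both points.
\end{theorem}

\begin{theorem}\label{t2}
(1) $Q_*<\sqrt{gH^3}$. Hence, for every nozzle and every $Q\ge\sqrt{gH^3}$, the impinging jet problem has exactly one solution.

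(2) The supremum of $Q_*/\sqrt{gH^3}$ over all heights $H$ and all nozzles equals $1$.

(3) $Q_*=0$ if and only if $\max\{-g_1'(H),\,g_2'(H)\}\ge1/\sqrt3$.
\end{theorem}

The qualitative properties found in \cite{CDX} hold for all flows.

\begin{theorem}\label{t3}
The velocity of any flow is continuous in $\overline\Om_0$, and $v<0$ in $\Om_0\cup\Gamma_1\cup\Gamma_2$. The interface $\Om_0\cap\{\psi=0\}$ is a single analytic graph $x=k(y)$, which comes from the inlet and meets $N$ perpendicularly at one point. Downstream the velocity tends uniformly to $((-1)^iU_i,0)$, where
\[
U_i=Q_i/h_i=\sqrt{\Ld(h_i)}>\sqrt{gH}.
\]
Upstream it tends to $(Q/(H_2-H_1),0)$, locally uniformly in $y\in(H_1,H_2)$.
\end{theorem}

\begin{remark}
The condition in Theorem \ref{t2}(3) says that some wall makes an interior angle of at least $2\pi/3$ with the segment $A_1A_2$. The role of this angle is known from formal local analysis \cite{VB}, and a restriction on the direction of the wall already appears in \cite{ACF2}. The constant in Theorem \ref{t2}(1) is the flux of two copies of Benjamin's channel flow \cite{B}, which has depth $H/2$ and speed $\sqrt{gH}$.
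\end{remark}

\begin{remark}
The functional in Section 3, the use of two parameters to obtain the continuous fit, and the argument for the continuity of the initial points come from \cite{ACF1,CDX}. The barriers of \cite{CDX} need $h\sqrt{\Ld(h)}$ to increase on $(0,H)$, that is, $\ld\ge\frac32gH$. We replace them by a one-dimensional energy comparison and a degree argument. Section 4 combines sliding, as in \cite{CDW3}, with the two sign components attached to the endpoints, an idea used for weightless jets in \cite{CG}. Here we must also handle the ground, the two outflows with unknown fluxes, and the dependence of the speed on the height.
\end{remark}

\begin{remark}
We do not claim that the flow is unique when $Q\le Q_*$.
\end{remark}

Section 2 collects the properties of an arbitrary flow and proves Theorem \ref{t3}. In Section 3 we construct a flow for each $\ld>gH$. Section 4 contains the uniqueness theorem, and Section 5 the proofs of Theorems \ref{t1} and \ref{t2}. Some standard tools are gathered in the Appendix.

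\section{Mathematical formulation and a priori properties}

\subsection{The stream function}

Let $\psi$ be a flow. We extend it continuously to $\{y\ge0\}$ by the constants $-Q_1$ and $Q_2$. A point is called \emph{wet} if $-Q_1<\psi<Q_2$ there. We write $f^t(x,y)=f(x+t,y)$. Recall that the maximum principle holds for bounded harmonic functions in any open subset of a horizontal strip.

\begin{lemma}\label{mono}
All points of $\Om_0$ are wet, $\psi_x>0$ in $\Om_0\cup\Gamma_1\cup\Gamma_2$, and $\psi_{xy}>0$ on $N$. With $U_i=Q_i/h_i$, the limits $\psi_\pm(y)=\lim_{x\to\pm\infty}\psi(x,y)$ are
\[
\psi_+=\min\{U_2y,Q_2\},\qquad \psi_-=\max\{-U_1y,-Q_1\}\quad\text{for } y\le H_1,
\]
and $\psi_-$ rises linearly from $-Q_1$ to $Q_2$ on $[H_1,H_2]$.
\end{lemma}

\begin{proof}
The first claim is the maximum principle. For $t>0$, the function $\psi^t-\psi$ is harmonic where both terms are wet. On the boundary of this set $y=0$, or $\psi=-Q_1$, or $\psi^t=Q_2$. Hence $\psi^t\ge\psi$. The strong maximum principle and Hopf's lemma give $\psi_x>0$ in $\Om_0$ and $\psi_{xy}>0$ on $N$. On $\Gamma_i$, the vector $\nabla\psi$ is a nonzero normal to a graph over $y$, so $\psi_x\neq0$.

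For large $x$ the function $Q_2-\psi$ is subharmonic. Its decreasing limit is therefore convex in $y$. This limit is affine on $(0,h_2)$, tends to $Q_2$ at $y=0$ by reflection, and vanishes for $y>h_2$. This determines $\psi_+$. The same argument at the heights $h_1,H_1,H_2$ determines $\psi_-$.
\end{proof}

From now on we mostly discuss the right side of the jet. The corresponding statements for the left side follow by reflection in $x$, since the proofs do not use the direction in which the nozzle leaves.

By Lemma \ref{mono}, the domain $\{Q_2/2<\psi<Q_2\}$ lies between two disjoint graphs over $y$, each running from $x=-\infty$ to $x=+\infty$. By the theorems of Riemann and Carath\'eodory it is conformal to a strip, and the two graphs correspond homeomorphically to the boundary lines. A bounded harmonic function in a strip with constant values on each line is affine. Thus there is a conformal map $\zeta\mapsto z(\zeta)=x+iy$ of $\{0<\operatorname{Im}\zeta<Q_2/2\}$ onto this domain, with
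\[
\operatorname{Im}\zeta=Q_2-\psi,\qquad z(0)=A_2 .
\]
With $q=|\nabla\psi|$ we have $z'=(-\psi_y+i\psi_x)/q^2$. Hence
\[
\log z'=\ell+i\theta,\qquad \ell=-\log q,\qquad 0<\theta<\pi .
\]
The half-line $\zeta>0$ corresponds to $N_2$, where $\cot\theta=g_2'(y)$. The half-line $\zeta<0$ corresponds to $\Gamma_2$, where $\cot\theta=k_2'(y)$. We put $\theta_0=\operatorname{arccot}g_2'(H)$. Differentiating Property 4 gives the classical identity of Nekrasov,
\begin{equation}\label{nek}
\frac{d}{dr}\,q(-r)^3=3g\sin\theta(-r),\qquad r>0 .
\end{equation}

\subsection{The free boundaries near the endpoints}

Fix $0<\rho\le Q_2/2$ and $\bar\theta<\pi$ such that $\theta\le\bar\theta$ on $(0,\rho)$. Set
\[
L(r)=\frac1\pi\int_r^\rho\frac{\theta(s)-\theta(-s)}{s}\,ds .
\]

\begin{lemma}\label{lip}
(1) $\theta$ is H\"older continuous on $(0,\rho/4]$, and $\ell(\pm r)=L(r)+O(1)$ as $r\downarrow0$.

(2) There are $c,C,\kappa>0$, depending only on $\rho,\bar\theta,H_2$, such that $|k_2(y)-1|\le C\Ld(y)^\kappa$ whenever $h_2<y<H$ and $\Ld(y)\le c$.
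\end{lemma}

\begin{proof}
By Poisson's formula and reflection,
\begin{equation}\label{sch}
\log z'(\zeta)=\frac1\pi\int_{-\rho}^{\rho}\frac{\theta(s)}{s-\zeta}\,ds+R(\zeta),
\end{equation}
where $R$ is holomorphic in $|\zeta|<\rho$, is real on the real axis, and $|\operatorname{Im}R|\le\pi$. Hence $R-R(0)$ is bounded by an absolute constant for $|\zeta|\le3\rho/4$. The fluid lies in a strip of height $H_2$. So Koebe's theorem bounds $\ell(i\rho/2)$, and therefore $R(0)$, from above in terms of $\rho$ and $H_2$.

Let $r\le\rho/4$ and $\zeta\in[-2r,0]$. The part $|s|>4r$ of the integral in \eqref{sch} equals $L(r)+O(1)$. The real part of the rest is a Hilbert transform with $L^2$ norm $O(\sqrt r)$. Thus the means of $\ell$ over $[-2r,-r]$ and over $[-r,0]$ both equal $R(0)+L(r)+O(1)$. By \eqref{nek}, $\ell$ is monotone on the negative axis. Hence
\[
\ell(-r)=R(0)+L(r)+O(1),
\]
with an absolute error bound. In particular $1/q(-r)\le Cr^{-\bar\theta/\pi}$. This gives
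\[
|z(-r)-A_2|\le Cr^{1-\bar\theta/\pi},\qquad r\le Cq(-r)^{\pi/\bar\theta}.
\]
Since $q(-r)$ increases with $r$, we obtain (2).

Now let $\zeta=\xi+i\eta$, $\xi\ge0$, $|\zeta|\le\rho/2$. Only $s>\xi$ contributes positively to the real part of the integral in \eqref{sch}. So $|z'|\le C\eta^{-\bar\theta/\pi}$. It follows that $z$, and hence $\theta$, is H\"older continuous on $(0,\rho/4]$. For $\zeta=r\le\rho/8$, split the integral at $|s|=2r$. The outer part is $L(r)+O(1)$ and the part over $(-2r,0)$ is bounded. The principal value over $(0,2r)$ is bounded by H\"older continuity. This proves (1).
\end{proof}

\begin{proposition}\label{fit}
$\nabla\psi$ is continuous up to $A_2$, and $\psi_x(A_2)=\sqrt{\Ld(H)}\sin\theta_0$. If $\ld>gH$, the smooth fit holds at $A_2$. If $\ld=gH$, then $\nabla\psi(A_2)=0$, the smooth fit fails at $A_2$, and $g_2'(H)<1/\sqrt3$.
\end{proposition}

\begin{proof}
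\textbf{Case 1.} $\ld>gH$. By \eqref{nek}, $\ell$ is Lipschitz on the negative axis, with a limit $\ell_0$ at $0$. Use the variable $w=\sqrt\zeta$ in the first quadrant. Extend the boundary values $\theta-\theta_0$ near $0$ to an even, compactly supported H\"older function on the real axis. Its Schwarz integral $F_1$ is H\"older continuous by Privalov's theorem. It has imaginary part $\theta-\theta_0$ on the real axis near $0$, and real part $0$ on the imaginary axis. In the same way we find a H\"older continuous $F_2$, with real part $\ell-\ell_0$ on the imaginary axis near $0$ and imaginary part $0$ on the real axis. Both vanish at $0$.

The function $\log z'-\ell_0-i\theta_0-F_1-F_2$ extends by reflections to an odd holomorphic function in a punctured disc. Its imaginary part is bounded, so the singularity is removable, and the value at $0$ is $0$. Thus $\log z'\to\ell_0+i\theta_0$ as $\zeta\to0$, which is the assertion.

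\textbf{Case 2.} $\ld=gH$. Then $q(-r)^3=3g\int_0^r\sin\theta(-s)\,ds$, so
\begin{equation}\label{third}
\ell(-r)\ge\tfrac13\log\tfrac1r-C .
\end{equation}
By Lemma \ref{lip}(1), the boundary values of $\ell$ tend to $+\infty$ at $0$ from both sides. The integral in \eqref{sch} lies in the Hardy space $H^2$, so its real part is the Poisson integral of its boundary values. Hence $\ell\to+\infty$, that is $q\to0$, as $\zeta\to0$.

The smooth fit would give $\theta(-s)\to\theta_0$ and $L(r)=o(\log\frac1r)$, contrary to \eqref{third}. Finally, Lemma \ref{lip}(1) gives
\begin{equation}\label{upper}
\ell(-r)\le\frac{\theta_0}{\pi}\log\frac1r-\frac1\pi\int_r^\rho\frac{\theta(-s)}s\,ds+C .
\end{equation}
Suppose that $\theta_0\le\pi/3$. Then \eqref{third} and \eqref{upper} show that $\int_0^\rho\theta(-s)\,ds/s<\infty$. Hence $q(-r)^3=o(r)$, which contradicts \eqref{upper}. So $\theta_0>\pi/3$.
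\end{proof}

\subsection{On the asymptotic widths}

\begin{lemma}\label{far}
As $x\to+\infty$, $\nabla\psi\to(0,U_2)$ uniformly in $\overline\Om_0$. In particular $U_2^2=\Ld(h_2)$, and $\Gamma_2$ is a graph over $x$ for large $x$.
\end{lemma}

\begin{proof}
In $\{\psi\le Q_2-\e\}$ the convergence follows from Lemma \ref{mono}, interior estimates and reflection in $N$. For $\zeta\le-1$, the function $\ell$ is bounded and Lipschitz by \eqref{nek}. On small half-discs along this half-line, subtract from $\log z'$ the Schwarz integral of a cut-off of $\ell$. The remainder has bounded imaginary part and extends by reflection. So $\log z'$ is uniformly H\"older continuous up to the boundary, and the convergence extends to $\Gamma_2$.
\end{proof}

Let $G$ be the harmonic function in $\Om_0$ defined by
\[
dG=2\psi_x\psi_y\,dx+(\psi_y^2-\psi_x^2)\,dy,\qquad G=0\ \text{ on }N .
\]
Up to a function of $y$, $G/2$ is the usual flow force. We can also write
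\begin{equation}\label{dG}
dG=2\psi_y\,d\psi-|\nabla\psi|^2dy .
\end{equation}

\begin{proposition}\label{super}
We have
\begin{equation}\label{ben}
\frac{(H-h_2)^2}{H}\,(U_2^2-gH)=\frac{Q_2^2}{H}-G(A_2)>0 .
\end{equation}
Consequently $h_i<\ld/g-H/2$, and $y\sqrt{\Ld(y)}$ is strictly increasing on $(0,h_i]$, $i=1,2$.
\end{proposition}

\begin{proof}
By Lemma \ref{far}, $G\to U_2^2h_2$ at the far end of $\Gamma_2$. By \eqref{dG}, $G(A_2)=U_2^2h_2-\int_{h_2}^H\Ld\,dy$. Inserting $\Ld(y)=U_2^2-2g(y-h_2)$ gives the identity.

Let $c=Q_2/H$. For $0<y<H$ we have $\psi_-(y)<cy<\psi_+(y)$. So $\{\psi=cy\}$ is a smooth graph over $(0,H)$ in $\Om_0$, and it tends to $A_2$ as $y\uparrow H$. Along it, \eqref{dG} reads
\[
dG=\big(c^2-(\psi_y-c)^2-\psi_x^2\big)\,dy .
\]
The gradient of $\psi$ is bounded in $\Om_0\cap\{y\le H\}$. Hence $G$ tends to $0$ and to $G(A_2)$ at the two ends of the curve. Since $\psi_x>0$, we obtain $G(A_2)<c^2H$. The last claims follow from $\Ld(h_i)>gH>gh_i$.
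\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Only the interface remains to be considered. The function $\psi/y$ extends analytically across $N$ and is even in $y$. By Lemma \ref{mono}, its $x$-derivative is positive in $\Om_0\cup N$. By Lemmas \ref{mono} and \ref{far}, it takes both signs on a horizontal line in $\{y\ge0\}$ exactly when $y<H_1+Q_1(H_2-H_1)/Q$. Its zero set is therefore an analytic graph $x=k(y)$ with $k$ even near $0$. In particular $k'(0)=0$.
\end{proof}

\section{The existence for a given Bernoulli constant}

\subsection{The variational approach}

Fix $\ld\ge gH$ and $Q_1,Q_2\ge0$ with $Q=Q_1+Q_2>0$. Let
\[
S_1=\{H\le y<H_1,\ x\le g_1(y)\},\qquad S_2=\{H\le y<H_2,\ x\ge g_2(y)\}\cup\{y\ge H_2\}.
\]
Put $\Om=\{y>0\}\setminus(S_1\cup S_2)$ and $D=\{0<y<H\}$. Following \cite{CDX}, consider
\[
J(\psi)=\int|\nabla\psi|^2+\Ld(y)\chi_{D\cap\{-Q_1<\psi<Q_2\}}\,dxdy .
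\]
A \emph{minimizer} in $\Om$ is a continuous function $\psi\in H^1_{loc}(\{y\ge0\})$ with values in $[-Q_1,Q_2]$ such that:
\begin{itemize}
\item $\psi$ is nondecreasing in $x$, $\psi=0$ on $N$, and $\psi=(-1)^iQ_i$ on $S_i$;
\item no perturbation with compact support in $\Om$ lowers the energy.
\end{itemize}
A cut-off near $\p\Om$ shows that perturbations with bounded support which reach the boundary, but keep the boundary values, are also allowed. Minimizers in other domains are defined in the same way.

A minimizer is harmonic where it is wet. It is harmonic in the nozzle $\Om\cap\{y>H\}$, and hence wet there. Its free boundaries
\[
\Gamma_1=D\cap\p\{\psi>-Q_1\},\qquad\Gamma_2=D\cap\p\{\psi<Q_2\}
\]
are disjoint. By Lemma \ref{AC} they are analytic, and $|\nabla\psi|^2=\Ld$ on them. We write $\phi=Q_2-\psi$ and, for $0<y<H$,
\[
k_1(y)=\sup\{x:\psi(x,y)=-Q_1\},\qquad k_2(y)=\inf\{x:\psi(x,y)=Q_2\}.
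\]
These values may be infinite. Two simple facts will be used.

(F1) If $\psi_x=0$ on an open wet set, then $\psi$ is constant on each horizontal line through that set, by analyticity. This cannot happen for $y$ near $H$, because $\psi(A_1)\ne\psi(A_2)$.

(F2) Suppose that $a_2=k_2(H-0)$ exists and $|x|<1$. Then $\psi(x,H)=Q_2$ if and only if $x\ge a_2$. One direction is continuity. If the other failed, there would be a disc in which $\phi$ vanishes on the diameter $y=H$ and all other points are wet. Harmonic replacement in this disc would lower $J$.

To truncate the problem, choose $Y_n\uparrow H_2$ with $Y_n>H_1$, and $R_n\uparrow\infty$ with $R_n\ge3+\max_{[H,Y_n]}|g_2|$. Put $\Om_n=\Om\cap\{|x|<R_n,\ y<Y_n\}$. We minimize $J$ over the functions on $\mathbb R\times(0,Y_n)$ with values in $[-Q_1,Q_2]$ and the following data:
\begin{itemize}
\item $\psi=-Q_1$ on $S_1\cup\{x\le-R_n\}$, and $\psi=Q_2$ on $S_2\cup\{x\ge R_n\}$;
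\item on $y=0$, $\psi=0$ for $|x|\le R_n-1$, and $\psi$ is linear on the two remaining unit intervals;
\item on $y=Y_n$, $\psi$ is linear on $[-R_n,g_2(Y_n)]$.
\end{itemize}

\begin{lemma}\label{trunc}
The truncated problem has exactly one solution. It is a minimizer in $\Om_n$, and it depends continuously on $(Q_1,Q_2)$ in the uniform norm.
\end{lemma}

\begin{proof}
Solutions exist by the direct method. We use the identity
\[
J(\min\{\psi,\psi'\})+J(\max\{\psi,\psi'\})=J(\psi)+J(\psi').
\]
It shows that the solutions form a lattice. Minimizing and maximizing $\int_{\Om_n}\psi$ over them gives a least solution $\underline\psi$ and a greatest solution $\overline\psi$.

The data are nondecreasing in $x$. So for solutions $\psi,\psi'$ and $t>0$, the function $\min\{\psi,\psi'^{\,t}\}$ is admissible, and $\max\{\psi,\psi'^{\,t}\}$ is admissible for the translated problem. By the identity, each solves its problem. Hence $\underline\psi$ and $\overline\psi$ are nondecreasing in $x$. They are therefore continuous, by the oscillation estimate in the proof of Lemma \ref{comp}.

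The solution $\min\{\overline\psi,\underline\psi^t\}$ coincides with $\overline\psi$ near $N_2$. By Lemma \ref{uc} they coincide everywhere. Letting $t\to0$ gives $\overline\psi=\underline\psi$. Continuous dependence follows from uniqueness and Lemma \ref{comp}.
\end{proof}

\subsection{The free boundaries of the minimizer}

\begin{lemma}\label{prof}
Let $\psi$ be a minimizer in $\Om$.

(1) Suppose that $Q_2>0$ and that $k_2$ is bounded above near $y=H$. Then there is $h_2\in(0,H)$ with $Q_2=h_2\sqrt{\Ld(h_2)}$ and $\psi_+=\min\{Q_2y/h_2,Q_2\}$. Moreover, for $0<\e<H-h_2$,
\begin{equation}\label{lift}
2gh_2(H-h_2)\le \frac{Q_1^2}{\e}+2\ld\e+\frac{Q_1(Q_1+2Q_2)}{h_2}.
\end{equation}
In particular $Q_2\le H\sqrt{2\ld}$ and $Q_1>0$.

(2) If $k_2$ is bounded above and $k_1$ is bounded below near $y=H$, then $Q_1,Q_2>0$ and Property 1 holds. If Property 2 holds as well, then $\psi$ is a flow.
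\end{lemma}

\begin{proof}
(1) By Lemma \ref{comp}, the limit $\psi_+(y)$ is a minimizer in $D$. Perturbing it on long rectangles shows that it minimizes
\[
\int_0^H f'^2+\Ld\chi_{\{-Q_1<f<Q_2\}}\,dy,\qquad f(0)=0,\quad f(H)=Q_2 .
\]
It is affine on each maximal wet interval, and $\psi_+'^{\,2}=\Ld$ at the endpoints of this interval which lie in $(0,H)$. Since $\Ld$ is strictly decreasing, at most one endpoint lies in $(0,H)$. By assumption $\psi_+=Q_2$ near $H$. So there is exactly one wet interval, and it has the form $(0,h_2)$.

Now compare $\psi_+$ with the function which falls linearly to $-Q_1$ on $[0,\e]$, stays constant on $[\e,H-h_2]$, and rises linearly to $Q_2$ on $[H-h_2,H]$. This gives \eqref{lift}. For $Q_1=0$, \eqref{lift} fails when $\e$ is small.

(2) By (1) and its mirror image, $Q_1,Q_2>0$ and $\psi_-<0<\psi_+$ on $(0,H]$. By (F1) and the strong maximum principle, $\psi_x>0$ at all wet points of $D$.

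We recall the argument of \cite{CDX} that $\psi_x>0$ on $\Gamma_2$. At a zero of $\psi_x$ the tangent is horizontal, and Hopf's lemma gives $\psi_{xy}\neq0$. But differentiating $|\nabla\psi|^2=\Ld(y)$ along the tangent gives $\psi_y\psi_{xy}=0$, a contradiction.

Thus $\Gamma_2$ is locally an analytic graph over $y$. The function $k_2$ is bounded below, since $\psi_-\le0$. It equals $+\infty$ for $y<h_2$. It is finite for $h_2<y<H$ by Lemma \ref{nondeg}, because $\phi\to0$ near such heights as $x\to+\infty$. A finite limit point of $k_2$ as $y\downarrow h_2$ would lie on $\Gamma_2$, and the graph through it would continue below $h_2$. Hence $k_2\to+\infty$. The same holds for $k_1$, so Property 1 is proved. Under Property 2 the open orifice is wet by (F2), and the remaining properties follow.
\end{proof}

\begin{lemma}\label{init}
Let $\ld>gH$. For a minimizer in $\Om$ or $\Om_n$, the limits $a_1=k_1(H-0)\in[-\infty,1)$ and $a_2=k_2(H-0)\in(-1,+\infty]$ exist. The quantities
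\[
f_1=\min\{-1-a_1,1\},\qquad f_2=\min\{a_2-1,1\}
\]
are continuous along the convergent sequences of Lemma \ref{comp}, when the limiting Bernoulli constant exceeds $gH$.
\end{lemma}

\begin{proof}
Since $\psi(A_1)=-Q_1$, we have $\liminf_{y\uparrow H}k_2>-1$. Suppose that $\liminf k_2<x_0<\limsup k_2$. In a small disc $B$ centered at $(x_0,H)$, the function $\phi$ is subharmonic, and $\Delta\phi\ge\sqrt{\Ld(H)}\,\mathcal H^1|_{\Gamma_2}$. So $\Gamma_2$ has locally finite length in $B$. But in infinitely many disjoint horizontal layers near $y=H$, the projection of $\Gamma_2$ covers a fixed interval around $x_0$. This is a contradiction, so $a_2$ exists.

Let $\psi_n\to\psi$, with initial points $a_2^n\to a$. Suppose that $\min\{a,2\}\ne\min\{a_2,2\}$. Choose $x_0\in(-1,2)\setminus\{1\}$ strictly between $a$ and $a_2$. Then $\psi(x_0,H)=Q_2$. So in a small disc $B$ centered at $(x_0,H)$, neither $\psi$ nor $\psi_n$ takes its minimal value for large $n$. There are four cases.

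\textbf{Case 1.} $a<x_0<a_2$ and $x_0<1$. This contradicts (F2).

\textbf{Case 2.} $a_2<x_0<a$ and $x_0>1$. Then $\phi_n\to0$ in $B$. Apply Lemma \ref{nondeg} with an inner disc that touches $y=H$ from below at $(x_0,H)$. It gives $a_2^n\le x_0$, a contradiction.

\textbf{Case 3.} $a_2<x_0<a$ and $x_0<1$. Then $\phi>0$ in the upper half of $B$, and $\phi=0$ in the lower half. By (F2), $\phi_n>0$ in $B\cap\{y\ge H\}$. By Lemma \ref{nondeg}, $\phi_n$ eventually vanishes on each compact subset of the lower half.

\textbf{Case 4.} $a<x_0<a_2$ and $x_0>1$. Then $\phi>0$ in the lower half of $B$. Each $\phi_n$ vanishes in a neighborhood of $B\cap\{y\ge H\}$.

In Cases 3 and 4, the boundary of $\{\phi_n>0\}$ in $B$ lies in $D$. So Lemma \ref{flat} gives $|\nabla\phi|^2=\Ld(H)$ on the diameter of $B$. By uniqueness for the Cauchy problem, $\phi=\sqrt{\Ld(H)}\,|y-H|$ in the wet half of $B$. This contradicts (F1).
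\end{proof}

If $a_1\le-1$ and $a_2\ge1$, the open orifice is wet. We then denote by $y_1\in[0,H)$ the least number such that $[-\frac12,\frac12]\times(y_1,H]$ is wet. If $y_1>0$, monotonicity gives
\begin{equation}\label{y1}
k_2(y_1)=\tfrac12\qquad\text{or}\qquad k_1(y_1)=-\tfrac12 .
\end{equation}

\begin{lemma}\label{small}
Let $\ld>gH$, and let $\psi$ be a minimizer in $\Om$ or $\Om_n$ with $f_1,f_2\ge0$. Then $Q\ge c_1\sqrt{\Ld(H)}$. The constant $c_1>0$ depends only on $H$ and on a number $\e>0$ such that $g_1<-\frac12$ and $g_2>\frac12$ on $[H,H+\e]$.
\end{lemma}

\begin{proof}
By symmetry, assume that $y_1=0$ or $k_2(y_1)=\frac12$. In $\{x>\frac12,\ 0<y<H+\e\}$ the function $\phi\chi_{\{y>y_1\}}$ is continuous, and $\psi>-Q_1$ for $y>y_1$. So this function has the minimality property required in Lemma \ref{nondeg}. Apply that lemma with center $(\frac34,H-r)$ and $r=\min\{1,H,\e\}/8$. If $Q\le c_0r\sqrt{\Ld(H)}$, it gives $\phi(\frac34,H)=0$, contrary to (F2).
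\end{proof}

\subsection{The continuous fit conditions}

\begin{proposition}\label{exist}
For every $\ld>gH$ there is a flow with Bernoulli constant $\ld$ which is a minimizer in $\Om$.
\end{proposition}

\begin{proof}
Fix $M>H\sqrt{2\ld}$ and $0<\delta<\min\{M,c_1\sqrt{\Ld(H)}\}$. Let
\[
\mathcal P=\{(Q_1,Q_2)\in[0,M]^2:\ Q_1+Q_2\ge\delta\}.
\]
By Lemmas \ref{trunc} and \ref{init}, the truncated problem defines a continuous map $f=(f_1,f_2):\mathcal P\to\mathbb R^2$. We claim that for large $n$,
\[
f_1>0\ \text{ on }\{Q_2=0\}\cup\{Q_1=M\},\qquad f_2>0\ \text{ on }\{Q_1=0\}\cup\{Q_2=M\}.
\]
If, say, the second statement failed along a sequence, Lemmas \ref{comp} and \ref{init} would give a minimizer in $\Om$ with $a_2\le1$, and with $Q_1=0$ or $Q_2=M$. This contradicts Lemma \ref{prof}(1). Moreover, $\min\{f_1,f_2\}<0$ on $\{Q_1+Q_2=\delta\}$ by Lemma \ref{small}.

Go round $\p\mathcal P$ counterclockwise, starting at $(\delta,0)$. The point $f$ moves from the fourth quadrant to the first within the right half-plane. It then moves to the second quadrant within the upper half-plane. Finally it returns without meeting the closed first quadrant. The winding number is $1$, so $f$ has a zero in $\mathcal P$.

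Let $n\to\infty$. Lemmas \ref{comp} and \ref{init} give a minimizer in $\Om$ with $a_1=-1$ and $a_2=1$. By Lemma \ref{prof}(2) it is a flow.
\end{proof}

\section{The uniqueness of the flow}

For a flow we set
\[
\Psi=\frac{\psi+Q_1}{Q},\qquad\sigma=\frac{Q_1}Q,\qquad m(y)=\frac{\sqrt{\Ld(y)}}Q .
\]
Then $0\le\Psi\le1$, $\Psi=\sigma$ on $N$, and $|\nabla\Psi|=m$ on the free boundaries. In the two far fields $|\Psi_y|\to m(h_i)$, and
\begin{equation}\label{hs}
h_1m(h_1)=\sigma,\qquad h_2m(h_2)=1-\sigma .
\end{equation}
By Proposition \ref{super}, $ym(y)$ is strictly increasing on $(0,h_i]$. Tildes refer to a second flow in the same nozzle. Neither flow is assumed to be a minimizer.

\begin{lemma}[sliding]\label{slide}
Let $\cU$ be a nonempty union of components of $\{y>0,\ \Psi>\tP\}$. Assume that either

(a) $\cU\cap\{y\le H\}$ is bounded, or

(b) $\cU$ is the whole set, and the two flows have the same $\ld,Q_1,Q_2$.

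\noindent Then for some $y_0\in(0,H)$ one of the following holds:

(L) $\tilde m(y_0)>m(y_0)$, and $\cU$ contains a point where $\tP=0$;

(R) $m(y_0)>\tilde m(y_0)$, and $\cU$ contains a point where $\Psi=1$.
\end{lemma}

\begin{proof}
The sets $\cU_t=\cU\cap\{\Psi>\tP^t\}$ decrease as $t>0$ grows, and their union is $\cU$. In $\cU_t\cap\{y>H\}$ both $\Psi$ and $\tP^t$ are wet. By the maximum principle, a nonempty $\cU_t$ must therefore meet $\{y\le H\}$.

\textbf{Step 1.} \emph{There are $T>0$ and a compact set $K\subset\overline D$ such that $\cU_T=\varnothing$, and every nonempty $\cU_t$ meets $K$.}

If $(x,y)\in\cU_t$, monotonicity shows that $[x,x+t]\times\{y\}\subset\cU$. This settles case (a).

In case (b), \eqref{hs} gives $h_i=\tilde h_i$. We first prove that, for a large $R$ and all $a,\tilde a\ge R$,
\begin{equation}\label{tail}
\psi(a,\cdot)\le\tilde\psi(\tilde a,\cdot)\quad\Longrightarrow\quad\psi(a+x,\cdot)\le\tilde\psi(\tilde a+x,\cdot)\ \text{ for all }x\ge0 .
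\end{equation}
Here and below in this step, $0\le y\le H$. By Lemma \ref{far} we can define $Y(x,s)$ by $\psi(a+x,Y)=s$, $0\le s\le Q_2$, and $\tilde Y$ similarly. With $F(b,c)=(1+b^2)/c$, they satisfy
\[
\operatorname{div}DF(\nabla Y)=0,\qquad Y|_{s=0}=0,\qquad F_c(\nabla Y)|_{s=Q_2}=2gY-2\ld .
\]
Their gradients are uniformly close to $(0,1/U_2)$, where $D^2F=\operatorname{diag}(2U_2,2U_2^3)$. The function $w=(\tilde Y-Y)^+$ vanishes for $x=0$ and for $s=0$, and tends to $0$ as $x\to\infty$. Test the difference of the equations with $w$ on $0<x<X$. As $X\to\infty$ we get
\[
(2U_2^3-\e)\iint w_s^2\le2g\int w(x,Q_2)^2dx+o(1)\le2gQ_2\iint w_s^2+o(1),
\]
where $\e$ is small when $R$ is large. Proposition \ref{super} gives $U_2^3>gQ_2$. Hence $w=0$, which is \eqref{tail}. The same statement holds at the left end.

We have $Y(x,s)>s/U_2$ for $s>0$ and $Y_s(x,0)>1/U_2$, while $\tilde Y(x,\cdot)\to s/U_2$ in $C^1$. So for some $t_1>0$,
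\[
\psi(R,\cdot)\le\tilde\psi(R+t_1,\cdot),\qquad\text{and likewise}\qquad\psi(-R-t_1,\cdot)\le\tilde\psi(-R,\cdot).
\]
By \eqref{tail}, $\psi\le\tilde\psi^{t_1}$ for $x\ge R$ and for $x\le-R-t_1$. Put $T=2R+2t_1$. For the remaining $x$ we have $\psi\le\psi(R,\cdot)\le\tilde\psi^T$. Thus $\cU_T=\varnothing$. By \eqref{tail} again, we may take $K=[-R-T,R]\times[0,H]$.

\textbf{Step 2.} Let $t_0>0$ be the least $t$ with $\cU_t=\varnothing$. Take $t_n\uparrow t_0$ and $P_n\in\cU_{t_n}\cap K$ with $P_n\to P=(x_0,y_0)$. Then $\Psi\le\tP^{t_0}$ in $\overline\cU$, and $\Psi(P)=\tP^{t_0}(P)=:s_0$. By Lemma \ref{uc}, $\Psi$ and $\tP^{t_0}$ cannot agree on an open wet set, because they differ on the orifice.

Suppose that $y_0=0$. Then $\sigma=\tilde\sigma$. Dividing $\Psi(P_n)-\tP^{t_n}(P_n)>0$ by the height of $P_n$, and using Lemma \ref{mono}, we get
\[
\Psi_y(P)\ge\tP_y^{t_0}(P)>\tP_y(P).
\]
So an upper half-disc at $P$ lies in $\cU$. The first inequality then contradicts Hopf's lemma for $\tP^{t_0}-\Psi$. Hence $y_0>0$.

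If $0<s_0<1$, then $\tP(P)<s_0$, so $P\in\cU$. This contradicts the strong maximum principle.

If $s_0=1$, then $P$ lies in the closure of $\{\tP^{t_0}<1\}$. So $k_2(y_0)\le x_0=\tilde k_2(y_0)-t_0$, and therefore $y_0<H$. Also $\tP(P)<1=\Psi(P)$, so $P\in\cU$. Near $P$ we have $1-\tP^{t_0}\le1-\Psi$, and both free boundaries pass through $P$. Hopf's lemma gives (R).

If $s_0=0$, then similarly $x_0=k_1(y_0)\le\tilde k_1(y_0)-t_0$ and $y_0<H$. Thus $\tP=0$ near $P$, and $\{\Psi>0\}$ is contained in $\cU$ near $P$. So $\Psi\le\tP^{t_0}$ near $P$, and Hopf's lemma gives (L).
\end{proof}

\begin{proposition}\label{uniq}
Suppose that $\tilde\ld>gH$, $\tilde\ld\ge\ld$ and $\tilde Q\le Q$. Then the two flows coincide.
\end{proposition}

\begin{proof}
Either $\tilde m\equiv m$, or $\tilde m>m$ on $[0,H]$. After a reflection we may assume that $\tilde\sigma\ge\sigma$. We begin with two observations on the far fields in $\overline D$.

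(i) Unless $\tilde m\equiv m$ and $\tilde\sigma=\sigma$, we have $\tP\ge\Psi$ for large $x$. Indeed, \eqref{hs} and the monotonicity of $y\tilde m(y)$ give $\tilde h_2<h_2$. Hence $\tilde m(\tilde h_2)>m(h_2)$. By Lemma \ref{far}, $\p_y(\tP-\Psi)>0$ for large $x$ wherever $\tP<1$.

(ii) If $\tilde h_1>h_1$, then $\tP\ge\Psi$ for large $-x$. Indeed, \eqref{hs} gives $\tilde\sigma>\sigma$, so $\tP_->\Psi_-$ on $[0,h_1]$.

\textbf{Case 1.} $\tilde m\equiv m$. If $\tilde\sigma>\sigma$, then $\tilde h_1>h_1$, and $\{\Psi>\tP\}\cap\overline D$ is bounded by (i) and (ii). If $\tilde\sigma=\sigma$, we are in case (b) of Lemma \ref{slide}. Neither (L) nor (R) is possible, so $\tP\ge\Psi$ everywhere.

Suppose that $\tP\not\equiv\Psi$. Then $\tP-\Psi$ is a positive harmonic function in a half-disc of the coordinate $\tilde\zeta$ at $A_2$. So $\tP-\Psi\ge c(1-\tP)$ near $A_2$, for some $c>0$. This gives $\Psi_x(A_2)\ge(1+c)\tP_x(A_2)$. But by Proposition \ref{fit}, both derivatives equal $m(H)\sin\theta_0>0$. Hence the flows coincide.

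\textbf{Case 2.} $\tilde m>m$. We derive a contradiction. By Proposition \ref{fit}, $\tP_x>\Psi_x$ at both endpoints. So, for small $\e>0$,
\[
\Psi>\tP\ \text{ on }I_2=(1-\e,1)\times\{H\},\qquad\tP>\Psi\ \text{ on }I_1=(-1,-1+\e)\times\{H\}.
\]
Let $\cU$ be the component of $\{\Psi>\tP\}$ containing $I_2$. Let $\cV$ be the component of $\{\tP>\Psi\}$ containing $I_1$.

We claim that $\cU$ contains a point $P$ with $\tP(P)=0$. If $\cU\cap\overline D$ is bounded, this follows from Lemma \ref{slide}, since (R) is impossible. Otherwise, by (i) and (ii), it is unbounded to the left and $\tilde h_1\le h_1$. Then $\tilde m(\tilde h_1)>m(h_1)$. So, far to the left, $\p_y(\Psi-\tP)>0$ wherever both functions are wet. Moving upwards from a distant point of $\cU\cap\overline D$, we stay in $\cU$ until we reach $\{\tP=0\}$. The claim is proved. The height $y_P$ of $P$ lies in $(\tilde h_1,H)$.

Join $P$ to $I_2$ by a polygonal arc in $\cU$. Prolong it horizontally from $P$ to $x=-\infty$, and from $I_2$ to $x=+\infty$. On the resulting path $\gamma$ we have $\Psi\ge\tP$, so $\gamma$ misses $\cV$. The path separates the distant points of the ray $\{x<-1+\e,\ y=H\}$ from the ground. This ray contains $I_1$ and does not meet $\gamma$. So $\cV$ misses the component $\mathcal O$ of $\{y\ge0\}\setminus\gamma$ which contains the ground.

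The set $\mathcal O$ contains all far right points with $y<H$, and all far left points with $y<y_P$. It also contains $D\cap\{\tP=1\}$, because the horizontal ray to the right of a point of this set misses $\gamma$. Moreover $\tP=0$ at the far left points with $y_P\le y\le H$. Hence $\cV\cap\overline D$ is bounded, and $\cV$ contains no point where $\tP=1$.

Apply Lemma \ref{slide} to $\cV$, with the two flows interchanged. Alternative (L) would require $m>\tilde m$ somewhere, and alternative (R) has just been excluded. This is the contradiction.
\end{proof}

\section{The critical flux}

By Propositions \ref{exist} and \ref{uniq}, for each $\ld>gH$ there is exactly one flow $\psi_\ld$ with Bernoulli constant $\ld$. It is a minimizer, and its flux $Q(\ld)$ is strictly increasing. If $\ld_n\to\ld>gH$, then Lemmas \ref{comp}, \ref{init} and \ref{prof} show that every limit of $\psi_{\ld_n}$ is a flow, and hence is $\psi_\ld$. So $Q(\ld)$ is continuous. By Lemma \ref{small}, $Q(\ld)\to\infty$ as $\ld\to\infty$. We define
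\[
Q_*=\lim_{\ld\downarrow gH}Q(\ld).
\]

\subsection{Flows with stagnation points}

We shall use \emph{modified nozzles}. In these, $g_2$ is replaced by $g_2^n\in C^{2,\alpha}_{loc}$, where $g_2^n(H)=1$, $g_2^n=g_2$ for $y\ge H+\frac1n$, and $(g_2^n)'$ is bounded on $[H,H+\frac1n]$ uniformly in $n$. The choice $g_2^n=g_2$ is allowed.

\begin{lemma}\label{limit}
Let $\psi_n$ be flows in modified nozzles, with $\ld_n>gH$ and $\ld_n\to gH$. Suppose that their fluxes tend to $Q>0$. Then the original nozzle has a flow with flux $Q$ and $\ld=gH$.
\end{lemma}

\begin{proof}
The $\psi_n$ are minimizers. By Lemma \ref{comp}, a subsequence converges to a minimizer $\psi$ with parameters $(gH,Q_1,Q_2)$. Suppose that $Q_1=0$. Then $Q_2>0$, and by Proposition \ref{super} the heights $h_2^n$ accumulate only in $(0,H/2]$. This contradicts \eqref{lift} for small $\e$ and large $n$. Thus $Q_1>0$, and likewise $Q_2>0$.

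Fix a compact arc of $N_2$ which does not contain $A_2$. Its length in the coordinate $\zeta_n$ is $\int|\nabla\psi_n|\,ds$. By Schauder estimates and Hopf's lemma, this tends to $\int|\nabla\psi|\,ds>0$. Hence $\rho$ and $\bar\theta$ in Lemma \ref{lip} can be chosen independently of $n$, at both endpoints. We obtain, for $y$ in a fixed interval below $H$ and large $n$,
\begin{equation}\label{modulus}
|k_i^n(y)-(-1)^i|\le C(2\ld_n-2gy)^\kappa .
\end{equation}
By uniform convergence, $k_2$ is bounded above and $k_1$ is bounded below near $H$. So Property 1 holds, by Lemma \ref{prof}(2). Uniform convergence and Lemma \ref{nondeg} now give $k_i^n(y)\to k_i(y)$ for $h_i<y<H$. Thus \eqref{modulus} passes to the limit and yields Property 2. By Lemma \ref{prof}(2), $\psi$ is a flow.
\end{proof}

Suppose that $Q_*>0$. Then Lemma \ref{limit}, applied to $\psi_\ld$ as $\ld\downarrow gH$, gives a flow with flux $Q_*$ and $\ld=gH$. Proposition \ref{fit} therefore shows that
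\begin{equation}\label{angle}
Q_*>0\quad\Longrightarrow\quad\max\{-g_1'(H),g_2'(H)\}<1/\sqrt3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
The flows with $\ld>gH$ are exactly the $\psi_\ld$. Each flux $Q>Q_*$ occurs exactly once among them, and no other flux occurs. By Proposition \ref{uniq}, a flow with Bernoulli constant $gH$ has flux less than every $Q(\ld)$, and hence at most $Q_*$. Together with Proposition \ref{fit}, this proves (2) and (3).

It remains to prove (1) for $0<Q\le Q_*$. Choose modified nozzles with $(g_2^n)'(H)=1$. By \eqref{angle} their critical fluxes vanish. So they have flows with flux $Q$ and $\ld_n>gH$. By Lemma \ref{small}, $\ld_n$ is bounded. If a subsequence tended to some $\ld>gH$, Lemmas \ref{comp}, \ref{init} and \ref{prof} would give $Q=Q(\ld)>Q_*$. Hence $\ld_n\to gH$, and Lemma \ref{limit} applies.
\end{proof}

\subsection{The size of the critical flux}

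Lower bounds for $Q_*$ come from a barrier. Let $\Sigma$ be an open sector with vertex $A_2$ and opening less than $\pi$, which contains the direction $(-1,0)$. Let $\Phi$ be a positive homogeneous harmonic function in $\Sigma$ which vanishes on $\p\Sigma$. We extend it by zero.

\begin{lemma}\label{barrier}
Let $\psi$ be a flow, $y_1<H<y_2$, and $E=\{x>\frac12,\ y_1<y<y_2\}$. Assume that

(i) $k_2(y_1)=\frac12$, $\psi>-Q_1$ in $E$, and $N_2\cap\{H<y\le y_2\}\subset\Sigma$;

(ii) $\Phi>Q$ on the left side of $E$, and on the part of its top side where $x\le g_2(y_2)$;

(iii) $|\nabla\Phi|^2<2g(H-y)$ on $\p\Sigma\cap E\cap\{y<H\}$.

\noindent Then $\ld=gH$.
\end{lemma}

\begin{proof}
The function $\phi=Q_2-\psi$ has bounded support in $\overline E$. So $\phi^t\le\Phi$ in $E$ for large $t$. Let $t_0\ge0$ be the least such $t$, and suppose that $t_0>0$. Then there is a point $P\in\overline E$, in the closure of $\{\phi^{t_0}>0\}$, at which $\phi^{t_0}=\Phi$. By (i) and (ii), $P\in E$.

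If $\Phi(P)>0$, the strong maximum principle gives $\phi^{t_0}=\Phi$ along the horizontal segment from $P$ to the left side of $E$. This contradicts (ii).

If $\Phi(P)=0$, then $P$ lies on the translate of $N_2\cup\Gamma_2$. By (i), the translate of $N_2\cap\{y\le y_2\}$ lies in $\Sigma$. So $P$ is on the translate of $\Gamma_2$, and $P\in\p\Sigma$. Then $|\nabla\Phi|^2\ge\Ld(y)\ge2g(H-y)$ at $P$, contrary to (iii).

Hence $\phi\le\Phi$ in $E$. Since $\Phi$ is homogeneous of degree greater than $1$, we get $\psi_x(A_2)=0$. By Proposition \ref{fit}, $\ld=gH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(1) We may assume that $Q_*>0$. For the flow with flux $Q_*$ and $\ld=gH$, Proposition \ref{super} gives $h_i<H/2$. Hence
\[
Q_i=h_i\sqrt{2g(H-h_i)}<\tfrac12\sqrt{gH^3},\qquad i=1,2 .
\]

(3) In view of \eqref{angle}, we assume that $\max\{-g_1'(H),g_2'(H)\}<1/\sqrt3$ and show that $Q(\ld)$ cannot be arbitrarily small. Let $y_1$ be defined for $\psi_\ld$ as before \eqref{y1}, and put $d=\min\{H-y_1,1\}$. The disc of radius $d/2$ centered at $(0,H-d/2)$ is wet. So Lemma \ref{nondeg} gives $Q\ge c\sqrt{g}\,d^{3/2}$. Thus $y_1\to H$ if $Q\to0$. By \eqref{y1} and symmetry we may assume that $k_2(y_1)=\frac12$.

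Since $\theta_0>\pi/3$, for small $\e>0$ the sector
\[
\Sigma=\{\theta_0-\e<\arg(z-A_2)<\pi+\e\}
\]
has opening at most $2\pi/3$. So $\Phi$ has degree at least $3/2$. Multiplying $\Phi$ by a small constant, independent of $\ld$, we obtain (iii). Fix $y_2$ so close to $H$ that (i) holds, and that the parts of $\p E$ named in (ii) lie in a fixed compact subset of $\Sigma$ when $y_1$ is close to $H$. Then (ii) holds for small $Q$. Lemma \ref{barrier} now contradicts $\ld>gH$.

(2) Let $H$ be small, and choose any nozzle with
\[
g_2(y)=-g_1(y)=1-\frac{y-H}{H^2}\qquad\text{for }H\le y\le H+\tfrac78H^2 .
\]
Consider $\psi_\ld$ with $gH<\ld<gH+gH^2$. Then $Q\le2H\sqrt{2\ld}=O(\sqrt{gH^3})$. All error terms below refer to $H\to0$ and are uniform in $\ld$.

We first show that $y_1=0$. Otherwise, by symmetry, $k_2(y_1)=\frac12$. Take $y_2=H+\frac34H^2$ and
\[
\Sigma=\{|y-H|<1-x\},\qquad\Phi=\tfrac13\sqrt{g/H}\,\big((1-x)^2-(y-H)^2\big).
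\]
Condition (i) is clear. Condition (ii) holds for small $H$, because $g_2(y_2)=\frac14$ and $\Phi\ge\frac13\sqrt{g/H}\,(\frac14-H^2)$ on the left side of $E$. On the lower side of $\Sigma$ in $E$ we have $|\nabla\Phi|^2=\frac89g(H-y)^2/H$, which gives (iii). So Lemma \ref{barrier} yields a contradiction.

Hence $\psi_\ld$ is harmonic in the whole channel between $N$ and $N_2$ over $\frac18<x<\frac12$. It equals $0$ and $Q_2$ on the two sides. After rescaling by $H$, this channel converges to an infinite flat strip, in which the only bounded solution is linear. Therefore
\[
\nabla\psi_\ld=(0,Q_2/H)+o(\sqrt{gH})\qquad\text{on the cross-section }x=\tfrac14 .
\]
At the top of this section, $G=Q_2^2/H+o(gH^2)$. By \eqref{dG}, $G$ increases as we descend along $N_2$. So $G(A_2)\ge Q_2^2/H-o(gH^2)$.

Since $h_2<H/2+H^2$, the identity \eqref{ben} now gives $U_2^2=gH(1+o(1))$. Then $h_2=(2\ld-U_2^2)/(2g)=\frac H2(1+o(1))$, and
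\[
Q_2=\tfrac12\sqrt{gH^3}\,(1+o(1)).
\]
The same holds for $Q_1$. Letting $\ld\downarrow gH$, we find $Q_*=\sqrt{gH^3}\,(1+o(1))$.
\end{proof}

\section{Appendix}

The first lemma is the planar regularity theorem of Alt and Caffarelli \cite[Theorems 2.5, 8.3 and 8.4]{AC}.

\begin{lemma}\label{AC}
Let $\Ld$ be positive and analytic in a plane domain. Let $\phi\ge0$ be a local minimizer of $\int|\nabla\phi|^2+\Ld\chi_{\{\phi>0\}}$. Then $\p\{\phi>0\}$ is locally an analytic curve, with $\{\phi>0\}$ on one side. The function $\phi$ is smooth up to this curve, and $|\nabla\phi|^2=\Ld$ on it.
\end{lemma}

The next lemma is \cite[Lemma 3.4]{AC}. We recall the proof to show that the weight needs to be positive only in the inner disc.

\begin{lemma}\label{nondeg}
There is an absolute constant $c_0>0$ with the following property. Let $B_r\subset B_{2r}$ be concentric discs, with $B_r\subset D$ and $\Ld\ge\Ld_0>0$ in $B_r$. Let $0\le\phi\in H^1(B_{2r})$. Assume that $\int|\nabla\phi|^2+\Ld\chi_{D\cap\{\phi>0\}}$ is not lowered by any smaller nonnegative function with the same trace. If $M=\sup\phi\le c_0r\sqrt{\Ld_0}$, then $\phi=0$ in $B_r$.
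\end{lemma}

It applies to $\phi=Q_2-\psi$ when $\psi$ is a minimizer and $\psi>-Q_1$ in $B_{2r}\subset\{y>0\}$.

\begin{proof}
Let $h=M\log_2^+(|X|/r)$, where $X$ is measured from the center. Put $I=\int_{B_r}|\nabla\phi|^2+\Ld_0\chi_{\{\phi>0\}}$. Comparison with $\min\{\phi,h\}$ and the trace inequality give
\[
I\le-2\int_{B_{2r}\setminus B_r}\nabla h\cdot\nabla(\phi-h)^+\le\frac{CM}r\int_{\p B_r}\phi\le\frac{CM}r\Big(\frac{M}{r\Ld_0}+\frac1{\sqrt{\Ld_0}}\Big)I .
\]
For small $c_0$ this forces $I=0$.
\end{proof}

\begin{lemma}\label{comp}
Let $\psi_n$ be minimizers whose parameters converge, with positive limiting flux. Their domains may be a fixed domain $\Om$ or $\Om_j$, the domains $\Om_n$, or the domains of modified nozzles. We also allow horizontal translates to infinity, restricted to $D$. Then a subsequence converges locally uniformly, up to the boundary, to a minimizer of the limit problem.
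\end{lemma}

\begin{proof}
Normalize the range to $[0,1]$, and call the functions $\Psi_n$. Let $\Psi_n^0$ be admissible functions which are locally Lipschitz, uniformly in $n$, and let $\eta$ be a cut-off function. Comparison with $(1-\eta^2)\Psi_n+\eta^2\Psi_n^0$ gives $\int\eta^2|\nabla\Psi_n|^2\le C$.

For small $r$, each point is therefore the center of a circle with radius in $(r,\sqrt r)$ on which the oscillation of $\Psi_n$ is at most $C/\sqrt{\log(1/r)}$. By monotonicity in $x$, the same bound holds inside the circle. So the sequence is locally equicontinuous. Let $\Psi$ be a limit.

Let $\Psi'$ be a compact perturbation of $\Psi$. Choose a cut-off $\eta$, supported in the domain, which equals $1$ where $\Psi'\neq\Psi$. Compare $\Psi_n$ with $\eta\Psi'+(1-\eta)\Psi_n$. By convexity and lower semicontinuity, the energy of $\Psi$ on $\{\eta=1\}$ exceeds that of $\Psi'$ by at most $C|\{0<\eta<1\}|$. This measure can be made arbitrarily small.
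\end{proof}

\begin{lemma}\label{flat}
Let $\phi_n\ge0$ be continuous in a disc $B$ and harmonic where positive. Suppose that $\p\{\phi_n>0\}\cap B$ is a smooth one-sided boundary, on which $|\nabla\phi_n|^2=\Ld_n(y)$. Assume that $\Ld_n\to\Ld$ in $C^1$, $\phi_n\to\phi$ uniformly, and $\chi_{\{\phi_n>0\}}\to\chi_{\{\phi>0\}}$ almost everywhere. If $\{\phi>0\}$ is the upper or the lower half of $B$, then $|\nabla\phi|^2=\Ld$ on the diameter.
\end{lemma}

\begin{proof}
For $\eta\in C_0^\infty(B)$, the divergence theorem gives
\[
\int_{\{\phi_n>0\}}|\nabla\phi_n|^2\eta_y-2\,\p_y\phi_n\,\nabla\phi_n\cdot\nabla\eta+(\Ld_n\eta)_y=0 .
\]
The identity $\int|\nabla\phi_n|^2\eta=\frac12\int\phi_n^2\Delta\eta$ holds for $\phi_n$ and for $\phi$. So $\nabla\phi_n\to\nabla\phi$ in $L^2_{loc}$, and the displayed equation holds for $\phi$. By reflection, $\phi$ is smooth up to the diameter. Integrating by parts gives the claim.
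\end{proof}

\begin{lemma}\label{uc}
Let $\psi$ and $\psi'$ be continuous in a horizontal strip, with values in $[-Q_1,Q_2]$. Suppose that each is nondecreasing in $x$, is harmonic where wet, and has wet points on every horizontal line. If they agree on a nonempty open wet set, then $\psi\equiv\psi'$.
\end{lemma}

\begin{proof}
Each wet set is connected, because it is open and its horizontal sections are nonempty intervals. The functions agree on a component of the intersection of the two wet sets. By continuity, this component is relatively closed in each wet set, so it equals both. Monotonicity determines the remaining values.
\end{proof}

\end{document}
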